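\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\tO}{\widetilde O}\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\mathrm d}
\newcommand{\bu}{\mathbf u}\newcommand{\bn}{\mathbf n}\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[The neighbors of a many-sided Poisson-Voronoi cell]{Elongated neighbors of a many-sided Poisson-Voronoi cell and the failure of Aboav's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m_n$ be the mean number of facets of a cell adjacent to a typical Poisson-Voronoi cell with $n$ facets. According to Aboav's law, $nm_n$ should be affine in $n$. We prove that in the plane
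$m_n=4+3\sqrt{\pi/n}+6/n-c_*n^{-3/2}+o(n^{-3/2})$ with an explicit constant $c_*=13.57\ldots$ The first two terms were predicted by Hilhorst. The proof codes the cell by a chain of triangles, which is compared with an idealized chain driven by exponential and Gamma variables. We also show that Hilhorst's prediction $m_n\to8$ in three-dimensional space is false.
\end{abstract}

\subjclass[2020]{Primary 60D05; Secondary 52A22, 60G55}
\keywords{Poisson-Voronoi tessellation; Aboav-Weaire law; many-sided cells; Markov chain}
\maketitle

\section{Introduction}

Let $\cP$ be a Poisson point process of intensity $1$ in the plane or in space, to which we add the origin $o$. The set $C$ of locations whose nearest nucleus is $o$ is the typical Poisson-Voronoi cell. Two nuclei are adjacent when their cells share a facet. We denote by $S=\{Z_1,\dots,Z_N\}$ the set of nuclei adjacent to $o$, called the \emph{neighbors}, and we put
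\[
p_n=\P[N=n],\qquad \P_n=\P[\,\cdot\,|\,N=n],\qquad \Sigma=\sum_{i=1}^N\deg Z_i,\qquad m_n=\frac1n\E_n[\Sigma].
\]
The empirical law of Aboav and Weaire \cite{Ab,We} states that $m_n=a+b/n$. It is a standard tool in the description of foams, polycrystals and tissues, see the review \cite{Chiu}. Whether the Poisson-Voronoi tessellation obeys it is an old question, since simulations come close to it but show a small systematic deviation \cite{BM}.

Hilhorst developed a formal expansion of $p_n$ for large $n$ \cite{H05}. From it he predicted that $m_n=4+3\sqrt{\pi/n}+\cdots$ in the plane \cite{H06}, and that $m_n$ tends to $8$ in space \cite{H09}. On the rigorous side, there is an integral formula for $p_n$ \cite{Ca}, and $p_n$ is known up to exponential factors \cite{BCR,BC}. To our knowledge, no asymptotic result on $m_n$ has been proved.

The cells which surround a large cell are very elongated. Calka, Demichel and Enriquez \cite{CDE} study such cells above an empty half-plane. They follow the boundary of a cell from one empty circle to the next and record a triangle at each step. On a good event, they replace the resulting Markov chain by an idealized chain driven by independent variables. We apply this idea to a cell conditioned on having $n$ sides. The chain must now close up after $n$ steps, so no coupling is available. Instead, we show that its law is dominated by the idealized law up to a polynomial factor. This is precise enough to count the sides of the surrounding cells.

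\begin{theo}\label{main}\leavevmode

\noindent$(i)$ \textbf{Expansion in the plane.} As $n\to\infty$,
\[
m_n=4+3\sqrt{\frac\pi n}+\frac6n-\frac{c_*}{n^{3/2}}+o(n^{-3/2}),
\]
where
\[
c_*=\sqrt\pi\Big(\pi^2+\frac38-\frac92\sigma\Big)=13.57\ldots,\qquad \sigma=\sum_{q\ge2}\frac{q^2-1}{q^4-q^2+4}.
\]
In particular, there are no constants $a,b$ such that $m_n=a+b/n$ for all large $n$, and $m_n$ is eventually strictly decreasing.

\noindent$(ii)$ \textbf{Excess of facets in space.} In $\R^3$, $\liminf_{n\to\infty}m_n>8$.
\end{theo}

The value $8$ comes from viewing a neighboring cell as a prism with two ends and, on average, six lateral facets. This picture overlooks pairs of cells which are disjoint on the boundary of $C$ and meet further out. We show that the mean number of such pairs is at least a constant times $n$. We do not determine whether $m_n$ converges in $\R^3$.

\medskip\noindent\textbf{Outline of the paper.} Section \ref{s2} introduces the chain of triangles, compares it with an idealized chain and explains the strategy. Section \ref{s3} derives the geometry of the ring of neighbors. Section \ref{s4} counts the sides of the elongated cells given this ring. Theorem \ref{main} is proved in Section \ref{s5}.

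\section{A closed chain of triangles}\label{s2}

Until Section \ref{s52} we work in the plane and $n$ is large. We write $\ell=\log n$ and denote by $c$ a positive constant which may change from line to line. The notation $f=\tO(g)$ means $|f|\le c\ell^cg$, uniformly in the indices and configurations considered. The unit vector of polar angle $\theta$ is $\bu_\theta$, and $\av f$ is the mean of a $2\pi$-periodic function $f$.

\subsection{The point process when the cell has $n$ sides}

Label the neighbors $Z_i=2h_i\bu_{\theta_i}$ counterclockwise, starting from a uniformly chosen one. Indices are taken modulo $n$ and angles are lifted to $\R$. Let $V_i=s_i\bu_{\psi_i}$ be the center of the empty circle through $o$, $Z_i$ and $Z_{i+1}$. We set
\[
\xi_i=\theta_{i+1}-\theta_i,\qquad\eta_i=\psi_i-\psi_{i-1},\qquad e_i=|V_i-V_{i-1}|,\qquad A_i=2h_ie_i.
\]
Thus $A_i$ is four times the area of the triangle $oV_{i-1}V_i$. The support function $h$ of $C$ satisfies
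\begin{equation}\label{supp}
h(\theta)=s_i\cos(\theta-\psi_i)\ \text{ on }[\theta_i,\theta_{i+1}],\qquad h''+h=\sum_ie_i\delta_{\theta_i}.
\end{equation}
The \emph{flower} $F=\bigcup_i\overline B(V_i,s_i)$ has radial function $2h$. Since $C$ has area $\frac12\int(h^2-h'^2)$, the area of $F$ is
\begin{equation}\label{Phi}
\Phi=2\int_0^{2\pi}h^2=\sum_iA_i+2\int_0^{2\pi}h'^2.
\end{equation}
By the Mecke formula \cite{SW}, under $\P_n$ the vector $(Z_1,\dots,Z_n)$ has density $e^{-\Phi}/(np_n)$ on the set of counterclockwise $n$-tuples which define a bounded $n$-sided cell. Given $S$, the other points of $\cP$ form a Poisson process on $F^c$. We call them \emph{outer points}. By homogeneity, $\Phi$ has the $\mathrm{Gamma}(n,1)$ distribution.

\subsection{Angular coordinates}

The variables $(\xi,\eta)$ and the quadratic form in Lemma \ref{expW} come from \cite{H05}. Let $\Q$ be the law under which $\xi/2\pi$ and $\eta/2\pi$ are independent Dirichlet vectors with parameters $(2,\dots,2)$ and $(1,\dots,1)$. Put
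\[
\kappa_n=\frac{(8\pi^2)^n}{4\pi^2(2n)!},\qquad w_i=\int_{\theta_i}^{\theta_{i+1}}\big(1+\tan^2(\psi_i-\theta)\big)\dd\theta .
\]

\begin{lem}\label{ang}
The pair $(\xi,\eta)$ determines the neighbors up to rotation and scaling. Under $\P_n$, its density with respect to $\Q$ is $\kappa_nW/p_n$, where
\[
W=\frac{2\pi}{\sum_iw_i}\ \prod_i\frac{w_i}{\xi_i}\ \frac{\prod_ih_i^2}{\av{h^2}^n},
\]
and $W=0$ if $(\xi,\eta)$ codes no configuration.
\end{lem}

\begin{proof}
Fix the $\theta_i$. By \eqref{supp},
\[
u_i=\log(h_{i+1}/h_i)=\int_{\theta_i}^{\theta_{i+1}}\tan(\psi_i-\theta)\dd\theta
\]
is an increasing function of $\psi_i$ with derivative $w_i$. Given $\eta$, the closing condition $\sum u_i=0$ therefore determines the common shift of the $\psi_i$. All the sides have positive length exactly when all the $\eta_i$ are positive.

The maps sending $\psi$ to $(u_1,\dots,u_{n-1},\sum u_i)$ and to $(\eta_2,\dots,\eta_n,\sum u_i)$ have Jacobians $\prod w_i$ and $\sum w_i$. As $\dd Z_i=4h_i^2\,\dd\log h_i\,\dd\theta_i$, we obtain
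\[
\prod_i\dd Z_i=4^n\prod_ih_i^2\ \frac{\prod w_i}{\sum w_i}\ \dd\log h_1\,\dd\theta_1\,\dd\xi\,\dd\eta .
\]
Integrating $e^{-\Phi}$ over the scale produces the factor $\frac12(n-1)!\,(4\pi\av{h^2})^{-n}$. The normalizing constants of $\Q$ are $(2\pi)^{2n-1}/(2n-1)!$ and $(2\pi)^{n-1}/(n-1)!$. Collecting these factors gives the result.
\end{proof}

Let $\cH_K$ be the set of $(\xi,\eta)$ such that, for every $m\le n$ and every set $I$ of $m$ consecutive indices, both $\sum_I\xi_i$ and $\sum_I\eta_i$ are within $\ell^K\sqrt m/n$ of $2\pi m/n$. Put $t_i=2\pi i/n$. Let $X$ and $Y$ be the periodic functions of mean zero which equal, up to additive constants, $\sqrt n(\theta_i-t_i)$ and $\sqrt n(\psi_i-t_i)$ on $[t_i,t_{i+1})$. Let $D=Y-X$, and let $G$ be its primitive of mean zero. On $\cH_K$ we have $X,Y=\tO(1)$ and
\begin{equation}\label{hold}
|D(t)-D(t')|\le c\ell^K(|t-t'|+1/n)^{1/2}.
\end{equation}

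\begin{lem}\label{expW}
Fix $K$. Every element of $\cH_K$ codes a configuration. After a rotation, $g=\sqrt n(\log h-\av{\log h})$ satisfies $g'=D+\tO(n^{-1/4})$ and $g=G+\tO(n^{-1/4})$. Moreover
\begin{equation}\label{logW}
\log W=\av{Y^2-X^2-2G^2}+\tO(n^{-1/4})\quad\text{on }\cH_K.
\end{equation}
Consequently $p_n\ge c\kappa_n$.
\end{lem}

\begin{proof}
Rotate so that $\theta_i=t_i+X(t_i)/\sqrt n$, and write $\psi_i=t_i+(Y(t_i)+y)/\sqrt n$. For $|y|\le1$ and $\theta\in[\theta_i,\theta_{i+1}]$, we have $\theta-t_i=\tO(n^{-1/2})$. Hence \eqref{hold} gives
\[
\sqrt n\tan(\psi_i-\theta)=D(\theta)+y+\tO(n^{-1/4}).
\]
The closing condition thus has a solution $y=\tO(n^{-1/4})$, and the estimates on $g$ follow.

Up to errors $\tO(n^{-1/4})$, we now have
\[
\sum w_i=2\pi,\qquad\sum\log\frac{w_i}{\xi_i}=\av{D^2},\qquad n\log\av{e^{2g/\sqrt n}}=2\av{G^2}.
\]
Furthermore $g(\theta_i)=g(t_i)+n^{-1/2}X(t_i)D(t_i)+\tO(n^{-3/4})$ and $\sum g(t_i)=\tO(1)$. Therefore $2n^{-1/2}\sum g(\theta_i)=2\av{XD}+\tO(n^{-1/4})$. Since $D^2+2XD=Y^2-X^2$, we get \eqref{logW}.

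Finally, $\Q[\cH_2]\to1$ by Bernstein's inequality, $\E_\Q\av{X^2+Y^2}$ is bounded and $\av{G^2}\le\av{D^2}$. So $W\ge c$ with $\Q$-probability at least $\frac12$.
\end{proof}

\subsection{The idealized chain}

The length of the $i$-th side is
\begin{equation}\label{rec}
\frac{A_i}{2h_i}=\frac{h_{i+1}-h_i\cos\xi_i}{\sin\xi_i}+\frac{h_{i-1}-h_i\cos\xi_{i-1}}{\sin\xi_{i-1}}.
\end{equation}
This is a recursion which produces the state $(h_i,h_{i+1},\xi_i)$ from $(h_{i-1},h_i,\xi_{i-1})$ and the input $(A_i,\xi_i)$. In the idealized chain we ignore the closing condition, the areas are independent exponential variables and the angles are normalized Gamma variables. Precisely, under $\Q'$, the variables $A_2,\dots,A_{n-1}$ are iid $\mathrm{Exp}(1)$, and $\xi/2\pi$ is an independent Dirichlet vector with parameters $(1,2,\dots,2,1)$.

\begin{prop}\label{dom}
For every event $E$ depending on $(A_2,\dots,A_{n-1},\xi)$ and every $t\ge0$,
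\[
\P_n\Big[E,\ \int h'^2\ge t,\ \Phi\le2n\Big]\le cn^4e^{-2t}\,\Q'[E].
\]
\end{prop}

\begin{proof}
For fixed angles, \eqref{rec} defines a triangular change of variables from $(h_3,\dots,h_n)$ to $(A_2,\dots,A_{n-1})$, and
\[
\prod_{i=1}^n4h_i\dd h_i=16h_1h_n\,\dd h_1\dd h_2\prod_{i=2}^{n-1}2\sin\xi_i\,\dd A_i .
\]
Since $\Phi\ge\pi s_i^2$, all the $h_i$ are at most $\sqrt n$ on our event. By \eqref{Phi}, $e^{-\Phi}\le e^{-2t}\prod_{i=2}^{n-1}e^{-A_i}$. Using $\sin\xi_i\le\xi_i$, we bound the probability by
\[
\frac{2\pi}{np_n}\,16n^2\,2^{n-2}\,\frac{(2\pi)^{2n-3}}{(2n-3)!}\,e^{-2t}\,\Q'[E].
\]
We conclude with $p_n\ge c\kappa_n$.
\end{proof}

\subsection{How does the chain determine $m_n$?}

Call \emph{chord} a Delaunay edge between two non-consecutive neighbors, and let $\chi$ be the number of chords. Let $T_j$ be the number of Delaunay triangles which have exactly $j$ vertices in $S$ and do not contain $o$. Counting incidences gives $\Sigma=2n+T_1+2T_2+3T_3$ and $T_2+3T_3=n+2\chi$. Also $T_3\le2\chi$ when $n\ge4$. Hence
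\begin{equation}\label{count}
|\Sigma-4n-T_1|\le4\chi.
\end{equation}
We proceed in three steps.
\begin{itemize}
\item Proposition \ref{dom} shows that the neighbors form a nearly circular ring with very short edges.
\item We compute the mean length of this ring. We also show that it rarely contains the tight triples which could create chords.
\item Given the ring, we evaluate $T_1$ by rolling an empty disk along it.
\end{itemize}
Exceptional events are handled with the following bound.

\begin{lem}\label{crude}
If $F\subset\overline B(o,\varrho)$, then $\E_n[\Sigma\,|\,S]\le c(n+\varrho^2)$. This remains true if we also condition a given subset of $B(o,\varrho)$ to contain no outer point.
\end{lem}

\begin{proof}
By planarity, $\Sigma\le6(n+1+n_2)$, where $n_2$ is the number of outer points adjacent to $S$. Such a point $y$ with $|y|=\varrho+t$ lies on the boundary of an empty disk of diameter $t$. This disk avoids $B(o,\varrho)$, and it contains one of a bounded number of disks of radius $t/4$ fixed in advance around $y$. The Mecke formula gives $\E_n[n_2|S]\le\pi\varrho^2+c\int_0^\infty(\varrho+t)e^{-\pi t^2/16}\dd t$.
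\end{proof}

\section{The ring of neighbors}\label{s3}

\subsection{A good event}

Let $\cG$ be the event that the following four properties hold.
\begin{enumerate}
\item[(a)] $\int h'^2\le\ell^2$.
\item[(b)] For every set $I$ of $m\le n$ consecutive indices, $|\sum_IA_i-m|\le\ell^2\sqrt m$ and $|\sum_I\xi_i-2\pi m/n|\le\ell^2\sqrt m/n$.
\item[(c)] $|\sum\xi_i^3-24\pi^3/n^2|\le n^{-9/4}$.
\item[(d)] At least $n/10$ indices satisfy $\xi_i\ge1/n$, $A_i\ge\frac12$ and $A_{i+1}\ge\frac12$.
\end{enumerate}
Under $\Q'$, we have $\xi_i=2\pi\gamma_i/\sum_j\gamma_j$ with independent Gamma variables $\gamma_j$. Bernstein's and Rosenthal's inequalities show that (c), (d), and (b) for $I\subset\{2,\dots,n-1\}$, fail with $\Q'$-probability $O(n^{-k})$ for every $k$. Any other $I$ can be split in two and moved by a cyclic shift, which preserves $\P_n$. Proposition \ref{dom} and the Gamma tail of $\Phi$ then give
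\begin{equation}\label{good}
\P_n[\cG^c]=O(n^{-k})\qquad\text{for every }k.
\end{equation}

Put $R=\sqrt{n/4\pi}$, $d_i=|Z_{i+1}-Z_i|=2s_i\sin\xi_i$ and $L=\sum d_i$. The outer normal of the edge $[Z_i,Z_{i+1}]$ is $\bn_i=\bu_{\nu_i}$ with $\nu_i=\theta_i+\theta_{i+1}-\psi_i$. The turning angles $\tau_i=\nu_i-\nu_{i-1}=\xi_{i-1}+\xi_i-\eta_i$ sum to $2\pi$.

\begin{lem}\label{reg}
There is $K$ such that $\cG\subset\cH_K$. On $\cG$,
\[
\Phi=n+\tO(\sqrt n),\quad h,s_i=R+\tO(1),\quad d_i,e_i=\tO(n^{-1/2}),\quad \tau_i=\tO(1/n).
\]
Moreover, there is $K_0$ such that, with $\epsilon(x)=\ell^{K_0}(n^{-1}+xn^{-1/2})$, the following holds for $x\le n^{1/4}$. The set $\partial F\cap\overline B(Z_i,x)$ lies on an arc of $\partial F$ along which the normal stays within an angle $\epsilon(x)$ of $\bn_i$. For $|w|\le n^{1/4}$,
\begin{equation}\label{flat}
Z_i+w\in F\Rightarrow w\cdot\bn_i\le|w|\epsilon(|w|),\qquad Z_i+w\notin F\Rightarrow w\cdot\bn_i\ge-|w|\epsilon(|w|).
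\end{equation}
\end{lem}

\begin{proof}
The estimate on $\Phi$ follows from \eqref{Phi}. By (a), the oscillation of $h$ is $O(\ell)$, so $h=R+\tO(1)$. Consider an interval of length at most $2\pi$ containing $m$ of the $\theta_i$. By (b), the sum of the corresponding $e_i$ is $m/2R+\tO(1)$. The integral of $h$ over the interval is $2\pi Rm/n+\tO(1)$, which is also $m/2R+\tO(1)$. By \eqref{supp}, $h'$ has oscillation $\tO(1)$, whence $h'=\tO(1)$ and $s_i=(h^2+h'^2)^{1/2}=R+\tO(1)$.

The angle $\eta_i$ is the jump of $\arctan(h'/h)$ at $\theta_i$. Thus $\eta_i=\frac{2\pi}nA_i(1+\tO(n^{-1/2}))$. This yields $\cG\subset\cH_K$ and the bounds on $d_i$, $e_i$ and $\tau_i$.

Points of $\partial F\cap\overline B(Z_i,x)$ have polar angle within $cx/R$ of $\theta_i$. By (b), this range contains $\tO(1+x\sqrt n)$ of the $\theta_j$. On $[\theta_j,\theta_{j+1}]$ the normal to $\partial F$ has angle $2\theta-\psi_j$, which gives the claim on the normal. Then \eqref{flat} follows because $F$ is star-shaped and $\nu_i-\theta_i=o(1)$.
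\end{proof}

\subsection{The mean length of the ring}

\begin{prop}\label{length}
$\E_n[L;\cG]=2\sqrt{\pi n}+(3\sigma-\frac14)\sqrt{\pi/n}+o(n^{-1/2})$.
\end{prop}

\begin{proof}
On $\cG$, the length of $\partial F$ is $\sum2s_i\xi_i=L+\tO(n^{-3/2})$. It also equals
\[
2\sqrt{\pi\Phi}\ \frac{\av{\sqrt{h^2+h'^2}}}{\av{h^2}^{1/2}}=2\sqrt{\pi\Phi}\Big(1+\frac{\av{g'^2-g^2}}{2n}+\tO(n^{-3/2})\Big).
\]
We have $\E_n\sqrt\Phi=\sqrt n-\frac1{8\sqrt n}+O(n^{-3/2})$. Let $\cH=\cH_{K+1}$, with $K$ as in Lemma \ref{reg}. By Lemma \ref{expW} and \eqref{good}, it remains to prove that
\begin{equation}\label{3sig}
\E_n[\av{D^2-G^2};\cH]\longrightarrow3\sigma .
\end{equation}
We use a shift of Cameron-Martin type on each Fourier mode.

Let $1\le q\le\ell^{2K+3}$, possibly depending on $n$, and let $f$ be $\sqrt2\cos qt$ or $\sqrt2\sin qt$. Put $x=\av{Xf}$ and $y=\av{Yf}$. Given $a,b=O(1/q)$, let $\Theta$ be the map which multiplies $\xi_i$ by $\lambda_i=1+af'(t_i)/\sqrt n$ and $\eta_i$ by $1+bf'(t_i)/\sqrt n$, and then normalizes both sums to $2\pi$. All the factors are $1+O(n^{-1/2})$, so
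\[
\cH_K\subset\Theta\cH\subset\cH_{K+2}.
\]
Summation by parts shows that, on $\cH$, the map $\Theta$ changes $(X,Y)$ into $(X+af,Y+bf)+\tO(n^{-1/2})$. It also shows that $\Lambda=\sum\lambda_i\xi_i/2\pi$ equals $1+(aq^2x+o(1))/n$.

For a Dirichlet law with all parameters equal to $\alpha$, the Jacobian of this projective map with respect to the law is $\prod\lambda_i^\alpha\,\Lambda^{-\alpha n}$. Since $\sum f'(t_i)=0$ and $\sum f'(t_i)^2=nq^2$, its logarithm is $-\frac\alpha2q^2((x+a)^2-x^2)+o(1)$. We apply this to $\xi$ with $\alpha=2$ and to $\eta$ with $\alpha=1$. Together with Lemma \ref{ang} and \eqref{logW}, this gives
\[
1+o(1)=\P_n[\Theta\cH]=(1+o(1))\,\E_n\big[e^{S_q(x,y)-S_q(x+a,y+b)};\cH\big],
\]
where
\[
S_q(x,y)=(q^2+1)x^2+\Big(\frac{q^2}2-1\Big)y^2+\frac2{q^2}(y-x)^2 .
\]

The matrix $M_q$ of this form has determinant $\frac12(q^4-q^2+4)$. With $v=(-1,1)^{T}$, put
\[
\sigma_q^2=\frac12v^TM_q^{-1}v=\frac{3q^2}{2(q^4-q^2+4)}.
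\]
For fixed $t\in\R$, choose $(a,b)^T=-\frac t{2\sigma_q}M_q^{-1}v$, which is $O(1/q)$. The exponent above becomes $t\av{Df}/\sigma_q-t^2/2$. Hence $\E_n[e^{t\av{Df}/\sigma_q};\cH]\to e^{t^2/2}$ for every $t$, and so $\E_n[\av{Df}^2;\cH]\sim\sigma_q^2$. This holds along any sequence $q(n)$, and is therefore uniform in $q\le\ell^{2K+3}$.

Finally, $\av{D^2-G^2}$ is the sum of $(1-q^{-2})\av{Df}^2$ over all modes. Average $\av{(D(\cdot+u)-D)^2}$ over $u\in[0,2\ell^{-2K-3}]$ and use \eqref{hold} with exponent $K+1$. This shows that the modes $q>\ell^{2K+3}$ contribute $O(1/\ell)$ on $\cH$. As $\sum_q2(1-q^{-2})\sigma_q^2=3\sigma$, we obtain \eqref{3sig}.
\end{proof}

\subsection{Crowded neighbors}

Call $i$ \emph{crowded} if $Z_i$ and two other neighbors lie on a circle of radius at most $\ell$. Let $J$ be the number of crowded indices.

\begin{prop}\label{crowd}
$\E_n[J;\cG]=\tO(1/n)$.
\end{prop}

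\begin{proof}
Let $\cU_n$ be the set of $n$-tuples, in any order, which define a bounded $n$-sided cell, so that $n!\,p_n=\int_{\cU_n}e^{-\Phi}$. We first show that
\begin{equation}\label{ratio}
p_{n-1}\le cn^2p_n .
\end{equation}
Adding a neighbor decreases $\Phi$. Hence $np_n/p_{n-1}$ is at least the $\E_{n-1}$-mean of the area of the set of points which can be added without destroying a side.

Take a good configuration with $n-1$ sides and an index $i$ as in (d). A line which crosses sides $i$ and $i+1$ cuts off $V_i$ only, and its distance to $o$ is at least $R/2$. By Crofton's formula, the measure $\dd h\,\dd\theta$ of these lines is
\[
e_i+e_{i+1}-|V_{i+1}-V_{i-1}|\ge c\,\xi_i^2\min(e_i,e_{i+1})\ge cn^{-5/2}.
\]
Since $\dd Z=4h\,\dd h\,\dd\theta$, summing over $i$ gives an area at least $c/n$. This proves \eqref{ratio}.

Now consider, on $\cG$, three neighbors on a circle of radius at most $\ell$, and let $x$ be the diameter of their triangle. By Lemma \ref{reg}, its largest angle is at least $\pi-2\epsilon(x)$. Thus $x\le4\ell\epsilon(x)$, which forces $x=\tO(1/n)$.

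Delete two of these points and call the third one $z$. The cell grows by at most two triangles of diameter $\tO(n^{-1/2})$. Its support function changes only on a set of angles of measure $\tO(1/n)$, so $\Phi$ increases by $o(1)$. Let $z^+$ be the remaining neighbor which follows $z$. By Lemma \ref{reg}, each deleted point is seen from $z$ within an angle $\tO(1/n)$ of the line $zz^+$. It therefore lies in a set of area $\tO(n^{-3})$ determined by $z$ and the remaining points. Integrating over the deleted points and summing over $z$, we get
\[
\E_n[J;\cG]\le n\,\frac{p_{n-2}}{p_n}\,\tO(n^{-6})=\tO(1/n).\qedhere
\]
\end{proof}

\section{The elongated cells}\label{s4}

In this section we fix a configuration $S$ in $\cG$, and a deterministic number $d=\tO(n^{-1/2})$ such that $d\ge n^{-1/2}$ and $d\ge d_i$ for all $i$. Let $\cV_i$ be the cell of $Z_i$ in the tessellation generated by $S\cup\{o\}$. For $v\in\cV_i$, let $B_v$ be the open disk with center $v$ whose boundary passes through $Z_i$. Put $D_i=B(Z_i+\frac\ell2\bn_i,\frac\ell4)$, which is disjoint from $F$ by \eqref{flat}, and
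\[
I_i(r)=\Big[-\tau_i-\arcsin\frac{d_{i-1}}{2r},\ \arcsin\frac{d_i}{2r}\Big].
\]

\begin{lem}\label{cell}
The cell $\cV_i$ splits into an inner and an outer part with the following properties.
\begin{enumerate}
\item If $v$ is inner, then $\overline B_v\subset F\cup\overline B(Z_i,d)$, and $v\notin\cV_j$ for $j\notin\{i-1,i,i+1\}$.
\item If $v=Z_i+r\bu_{\nu_i+\phi}$ is outer and $r\ge d$, then $\phi\in I_i(r)$. If moreover $r>\ell$, then $D_i\subset B_v$.
\item If $i$ is not crowded, the only sides of $\cV_i$ which meet $\overline B(Z_i,\ell)$ are those shared with $Z_{i\pm1}$. For $d\le r\le\ell$, the interval $I_i(r)$ is then non-empty and all its angles give outer points.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_i$ be the midpoint of $[Z_i,Z_{i+1}]$. By Lemma \ref{reg}, the other nuclei see this segment under an acute angle. So $M_i$ belongs to $\cV_i$ and $\cV_{i+1}$ and to no other cell. Thus $\cV_i$ has the side $[V_{i-1},V_i]$, and the two adjacent sides pass through $M_{i-1}$ and $M_i$. We define the inner part as the quadrilateral $V_{i-1}V_iM_iM_{i-1}$.

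The condition $y\in\overline B_v$ is affine in $v$. For inner $v$, the disk $\overline B_v$ is therefore covered by the four disks centered at the corners of the quadrilateral. This proves (1).

The two bisectors impose $r\sin\phi\le d_i/2$ and $r\sin(\phi+\tau_i)\ge-d_{i-1}/2$. For $r\ge d$, this means that $\phi\in I_i(r)$ or that $\phi$ is within $\pi/5$ of $\pi$. The two cases lie on the outer and inner sides of the line $M_{i-1}M_i$ respectively. For $r>\ell$ and $\phi\in I_i(r)$ we have $\phi=o(1)$, and (2) follows.

If $i$ is not crowded, $\cV_i$ has no vertex in $\overline B(Z_i,\ell)$. A side shared with $Z_j$ which meets this disk thus crosses it entirely, and contains the midpoint of $[Z_i,Z_j]$. For $j\ne i\pm1$ this is impossible, because an intermediate neighbor sees $[Z_i,Z_j]$ under an obtuse angle. Hence $\cV_i\cap\overline B(Z_i,\ell)$ is cut out by the two bisectors, which do not meet in the disk. This gives (3).
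\end{proof}

\begin{prop}\label{quench}
On $\cG$,
\[
\E_n[\Sigma\,|\,S]=4n+6+\frac32L-\frac\pi{24}\sum_id_i^3+O(J)+\tO(1/n).
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Some $D_i$ contains no outer point with probability at most $ne^{-\pi\ell^2/16}$. By Lemma \ref{crude}, this event is negligible. Outside it, Lemma \ref{cell} shows that the center of any empty disk through $Z_i$ is inner or within distance $\ell$ of $Z_i$. In particular both ends of any chord are crowded, and planarity gives $\chi\le3J$.

Consider a triangle counted by $T_1$, with vertex $Z_i$. If its circumcenter is inner or its circumradius is less than $d$, its two other vertices lie in $\overline B(Z_i,2d)$. The mean number of such triangles is $O(nd^4)=\tO(1/n)$. By \eqref{count}, we are left with the number $T_1'$ of triangles with an outer circumcenter and a circumradius in $[d,\ell]$.

Write the two outer vertices as $v+r\bu_1$ and $v+r\bu_2$, where $v=Z_i-r\bu_0=Z_i+r\bu_{\nu_i+\phi}$. Let $\Delta$ be the area of the triangle $\bu_0\bu_1\bu_2$. The Blaschke-Petkantschin Jacobian \cite{SW} is $2r^2\Delta\,\dd v\,\dd\bu_1\dd\bu_2$. The Mecke formula gives
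\begin{equation}\label{BP}
\E_n[T_1'|S]=\sum_i\int_d^\ell r^3\int_{\{\phi\in I_i(r):\,v\in\cV_i\}}e^{-|B_v\setminus F|}\,\mathcal I(v)\,\dd\phi\,\dd r .
\end{equation}
Here $\mathcal I(v)$ is the integral of $\Delta$ over the pairs $(\bu_1,\bu_2)$ for which both vertices are outside $F$. Without this restriction the integral equals $6\pi$.

\emph{Step 2: overlap with the flower.} For $\phi\in I_i(r)$ we have $|\phi|\le cd/r$. A point $Z_i+w$ of $\overline B_v$ satisfies $|w|^2\le2r(w\cdot\bn_i+|\phi||w|)$. If it lies in $F$ or in the half-plane $\{w\cdot\bn_i\le0\}$, then \eqref{flat} gives $|w|\le cd+2r\epsilon(|w|)$, hence $|w|\le cd$. By \eqref{flat} again, $F$ and this half-plane differ inside $\overline B_v$ only in sectors at $Z_i$ of radius $cd$ and angle $\tO(1/n)$.

It follows that $|B_v\cap F|=O(d^3/r)+\tO(n^{-2})$. Also, the forbidden directions $\bu_1$ form an arc of angle $2|\phi|$ ending at $\bu_0$, up to a set of measure $\tO(1/n)$ lying within $O(d/r)$ of $\bu_0$. If $\bu_1$ makes an angle $\alpha$ with $\bu_0$, then
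\[
\int\Delta\,\dd\bu_2=\sin\frac\alpha2\int_0^{2\pi}\Big|\cos u-\cos\frac\alpha2\Big|\dd u=\pi\alpha+O(\alpha^3).
\]
Pairs with both directions forbidden contribute $O((d/r)^5)$. Therefore
\[
\mathcal I(v)=6\pi-4\pi\phi^2+O\big((d/r)^4\big)+\tO\big(d/(rn)\big).
\]

\emph{Step 3: integration.} Let $i$ be a non-crowded index. In \eqref{BP}, the angle $\phi$ then ranges over the whole of $I_i(r)$, and
\[
\int_{I_i(r)}(6\pi-4\pi\phi^2)\dd\phi=6\pi\tau_i+\frac{3\pi(d_{i-1}+d_i)}r-\frac{\pi(d_{i-1}^3+d_i^3)}{24r^3}+O\Big(\frac{d^5}{r^5}\Big)+\tO\Big(\frac{d^2}{nr^2}\Big).
\]
We integrate against $r^3e^{-\pi r^2}\dd r$ on $[d,\ell]$. Each of the error terms above and in Step 2 contributes $\tO(n^{-2})$. So does extending the integral of the three main terms to $(0,\infty)$. The integrals of $r^3e^{-\pi r^2}$, $r^2e^{-\pi r^2}$ and $e^{-\pi r^2}$ over $(0,\infty)$ are $\frac1{2\pi^2}$, $\frac1{4\pi}$ and $\frac12$. The $i$-th term of \eqref{BP} is thus
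\[
\frac3\pi\tau_i+\frac34(d_{i-1}+d_i)-\frac\pi{48}(d_{i-1}^3+d_i^3)+\tO(n^{-2}).
\]
For a crowded index, this expression and the true term are both $O(d)$. Summing over $i$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{s5}

\subsection{Proof of Theorem \ref{main} (i): the expansion in the plane}

We have $F\subset\overline B(o,2\sqrt{\Phi/\pi})$. By Lemma \ref{crude}, \eqref{good} and the Cauchy-Schwarz inequality, $\E_n[\Sigma;\cG^c]$ is negligible. On $\cG$, property (c) and Lemma \ref{reg} give $\sum d_i^3\sim(2R)^3\,24\pi^3n^{-2}=24\pi^{3/2}n^{-1/2}$. Combining Propositions \ref{quench}, \ref{length} and \ref{crowd}, we get
\[
nm_n=4n+3\sqrt{\pi n}+6+\Big(\frac92\sigma-\frac38-\pi^2\Big)\sqrt{\frac\pi n}+o(n^{-1/2}).
\]
This is the announced expansion. It rules out $m_n=a+b/n$ and implies $m_n-m_{n+1}\sim\frac32\sqrt\pi\,n^{-3/2}$.\qed

\subsection{Proof of Theorem \ref{main} (ii): the excess in space}\label{s52}

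The plan is to show that almost every neighbor is adjacent to an outer point, and then to create extra adjacencies by a local insertion, in the spirit of Kesten's pattern theorem \cite{Ke}.

We rescale so that $\cP$ has intensity $n$ in $\R^3$, and we put $\eps=n^{-1/2}$. The neighbors $Z_i=2h_iu_i$, with $|u_i|=1$, are labelled in random order. Let $H$ be the support function of $C$ on $\R^3$. The flower is $F=\{q:|q|^2\le2H(q)\}$ and its volume is $\Phi$. Define $\cU_k$ as in Proposition \ref{crowd}.

Given $N=k$, the neighbors have density $n^ke^{-n\Phi}/(k!\,p_k)$ on $\cU_k$, and $n\Phi$ is $\mathrm{Gamma}(k,1)$. By homogeneity, $\cU_k\cap\{\Phi\le t\}$ has volume $t^kp_k$. We use the following bounds, stated in \cite[Section 2.2]{BC}: for large $k$,
\begin{equation}\label{known}
p_k\ge(ck)^{-k},\qquad p_k\le c\,p_{k-1}/k,\qquad\text{hence}\qquad p_k\le(c/k)^k .
\end{equation}

Let $C_i$ be the polyhedron obtained by deleting $Z_i$, and let $x_i$ be the centroid of the $i$-th facet of $C$. Given $\delta\le1\le K$, call $i$ \emph{regular} if the following conditions hold.
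\begin{enumerate}
\item[(R1)] $h_i\ge\delta$, and $|u_j-u_i|\ge\delta\eps$ for all $j\ne i$.
\item[(R2)] $C_i$ contains a point $V$ with $V\cdot u_i=h_i+\delta\eps^2$.
\item[(R3)] The support functions of $C_i$ and $C$ differ on a subset of the unit sphere of area at most $K\eps^2$.
\item[(R4)] $H(x)-x_i\cdot x\le K|x-u_i|(|x-u_i|+\eps)$ for $|x|\le2$.
\end{enumerate}

\begin{lem}\label{reg3}
For every $\eta\in(0,1)$ there exist $\delta$ and $K$ such that, for $k\in\{n-3,n\}$, with $\P_k$-probability tending to $1$, $\Phi\le2$ and all but $\eta n$ indices are regular.
\end{lem}

\begin{proof}
It suffices to allow a fixed multiple of $\eta n$ exceptions, with $\eta$ small. We may assume $\Phi\le2$, which implies $C\subset B(o,1)$. By \eqref{known}, the density of the neighbors is at most $(cn)^k$.

\emph{Condition (R1).} We use an approximation argument, as in \cite{BCR}. By Dudley's theorem \cite{Du}, $C$ is contained in a polytope with at most $j/3$ facets and within Hausdorff distance $c/j$ of $C$. By Carath\'eodory's theorem, each of its half-spaces contains the intersection of three half-spaces of $C$. Hence $j=\lfloor\eta n\rfloor$ suitable neighbors, called the core, define a polytope within $c/j$ of $C$. Given the core and $u_i$, every other $h_i$ is confined to an interval of length $c/j$.

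List the core first and the other points by label. Call a non-core point \emph{bad} if $h_i<\delta$, or if $u_i$ is within $2\delta\eps$ of an earlier direction. As $\dd Z_i=8h_i^2\dd h_i\dd u_i$, a bad point is confined to a volume $c\delta^2/j$. The configurations with at least $j$ bad points therefore have volume at most
\[
4^k(c/j)^j(c/j)^{k-j}(c\delta^2)^j .
\]
For small $\delta$, their probability tends to $0$. A non-core point which violates (R1) without being bad has a later direction within $\delta\eps$. The latter point is bad, and this assignment is injective. So at most $3j$ indices violate (R1). Denote this value of $\delta$ by $\delta_1$.

\emph{Condition (R2).} Let $\delta\le\delta_1$, and suppose that $\eta n$ indices with $h_i\ge\delta_1$ violate (R2). By planarity, we can select $j=\lceil\eta n/6\rceil$ of them with pairwise disjoint facets. Delete them all, and call the resulting polyhedron $C'$.

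The plane of a deleted facet meets $C'$ in that facet only. It follows that the part of $C'$ beyond the $i$-th plane lies in $C_i$. Thus $h_i$ is within $\delta\eps^2$ of the support function of $C'$ at $u_i$, and $C'\subset(1+\eps^2)C$. These configurations have volume at most $2^k(c/n)^{k-j}(c\delta/n)^j$. Their probability tends to $0$ for small $\delta$.

\emph{Condition (R3).} The two support functions differ only at normals to vertices of the $i$-th facet. Almost every direction is the normal at a single vertex, which belongs to three facets. So the areas in (R3) sum to at most $12\pi$, and a large $K$ suffices.

\emph{Condition (R4).} The Laplacian of $H$ is a positive measure, of the form $\mu(\dd u)\,r\dd r$ in polar coordinates, with $\mu(S^2)\le8\pi$. Consider the indices for which some cap centered at $u_i$, of radius $r\ge\eps$, has $\mu$-mass greater than $K'r^2$. By Vitali's lemma, their directions are covered by caps of radii at least $\eps$ and of total area at most $c/K'$. At most $cn/(K'\delta^2)$ of them satisfy (R1), and this is less than $\eta n$ for large $K'$.

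For any other index, the function $H(x)-x_i\cdot x$ is convex, non-negative and zero at $u_i$. Its mean over the sphere of radius $r$ around $u_i$ is convex in $r$. The derivative of this mean is the mass of the Laplacian in the ball divided by $4\pi r^2$, which is at most $cK'r$ for $\eps\le r\le\frac12$. The mean is therefore at most $cK'r(r+\eps)$ for all $r\le\frac12$. By subharmonicity, the same bound holds pointwise at distance $r/2$, with another constant. This is (R4) for $|x-u_i|\le\frac14$, and the remaining case is trivial.
\end{proof}

\begin{lem}\label{out}
The $\E_n$-mean number of neighbors adjacent to an outer point is $n-o(n)$.
\end{lem}

\begin{proof}
Fix $\eta$, assume $\Phi\le2$ and let $i$ be regular. Put $\bn=(Z_i-x_i)/|x_i|$, which is a unit vector. For $q=Z_i+w\in F$,
\[
|w|^2+2|x_i|\,w\cdot\bn=|q|^2-2x_i\cdot q\le2(H(q)-x_i\cdot q).
\]
We have $|x_i|\ge\delta$, and the direction of $q$ is within $|w|/\delta$ of $u_i$. By (R4), there is $K''$ such that $w\cdot\bn\le K''|w|^2$ whenever $Z_i+w\in F$ and $|w|\ge\delta^2\eps$. By (R1), this applies to $o$ and to all the other neighbors.

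The ball $\{Z_i+w:w\cdot\bn>K''|w|^2\}$ thus contains none of these points, and its part outside $F$ has volume bounded below. With probability $1-e^{-cn}$ it contains an outer point. In that case, inflate a ball tangent to it at $Z_i$. The first nucleus hit is an outer point adjacent to $Z_i$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{hidden}
The $\E_n$-mean number of pairs of adjacent neighbors whose facets on $C$ are disjoint is at least $cn$.
\end{lem}

\begin{proof}
Fix $\delta$ and $K$ from Lemma \ref{reg3} with $\eta=\frac12$. Constants may now depend on them. Take a configuration of $n-3$ neighbors with $\Phi\le2$, a regular index $i$, and a point $V$ as in (R2), chosen measurably. We will replace $Z_i$ by four points.

\emph{Step 1: room for the insertion.} Let $\varphi(x)=H(x)-V\cdot x$. For $y\in u_i^\perp$ with $|y|\le1$, (R4) gives
\begin{equation}\label{up}
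\varphi(u_i+y)\le-\delta\eps^2+(x_i-V)\cdot y+K|y|(|y|+\eps).
\end{equation}
Hence the convex set $\Omega=\{y\in u_i^\perp:\varphi(u_i+y)<0\}$ contains a half-disk centered at $0$ of radius $\delta\eps/4K$. By (R3), its part in the unit disk has area $O(\eps^2)$. Therefore $\Omega\subset\{|y|<K_1\eps\}$ for some constant $K_1$.

Applying \eqref{up} on the circle $|y|=K_1\eps$ shows that $|x_i-V|=O(\eps)$. So there is $\rho=c_1\eps$, with $0<c_1\le\delta/100$, such that
\begin{equation}\label{deep}
\varphi(u_i+y)\le-\delta\eps^2/2\qquad\text{for }|y|\le2\rho .
\end{equation}

For $j\ne i$, let $u_j^\perp$ be the component of $u_j$ orthogonal to $u_i$, and put $\lambda=|u_j^\perp|/(K_1\eps)-u_j\cdot u_i$. We have $\varphi(u_j)\ge0$ because $V\in C_i$. If $\lambda>0$, then $\varphi(u_j+\lambda u_i)\ge0$, and subadditivity gives $\varphi(u_j)\ge\lambda\delta\eps^2$. Consequently
\begin{equation}\label{cone}
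V-su_i+g\in C_i\qquad\text{for }0\le s\le\delta\eps^2,\ g\in u_i^\perp,\ |g|\le s/(K_1\eps).
\end{equation}

\emph{Step 2: the four points.} Identify $u_i^\perp$ with $\R^2$, and choose small constants $\beta$ and then $\gamma$. Let $(\omega_k,t_k)$, $1\le k\le4$, range over small fixed neighborhoods of
\[
((1,0),1),\qquad((-1,0),1),\qquad((0,\beta),2),\qquad((0,-\beta),2).
\]
Replace $Z_i$ by the four nuclei which correspond to the half-spaces
\[
(x-V)\cdot(u_i+\rho\omega_k)\le-\delta\eps^2/4+\gamma\eps^2t_k .
\]
Each nucleus ranges over a set of volume at least $c\eps^4$. Call the new cell $C'$. By \eqref{deep}, $C\subset C'$, so the old facets survive. Since $0$ is in the convex hull of the $\omega_k$, we also have
\[
C'\subset\{x\cdot u_i\le h_i+\delta\eps^2\}\cap C_i\subset(1+\eps^2)C .
\]
In particular, $n\Phi$ increases by $O(1)$.

The four reference points lie on the graph of a strictly convex quadratic function. So for each $k$ there is an affine function $a_k+b_k\cdot\omega$, with coefficients bounded in terms of $\beta$, which equals $t_k$ at $\omega_k$ and is smaller than $t_l$ at the other $\omega_l$. The point
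\[
V-(\delta/4-\gamma a_k)\eps^2u_i+\gamma\eps^2b_k/\rho
\]
lies on the $k$-th plane and strictly satisfies the other three constraints. For small $\gamma$, it is interior to $C_i$ by \eqref{cone}. Thus $C'$ has $n$ facets.

The segments $[\omega_1,\omega_2]$ and $[\omega_3,\omega_4]$ cross, and $t_1,t_2<t_3,t_4$. Hence no affine function equals $t_k$ at $\omega_3,\omega_4$ and is at most $t_k$ at $\omega_1,\omega_2$. This means that facets $3$ and $4$ are disjoint. On the other hand, the corresponding nuclei are at distance $O(\beta\rho)$. For small $\beta$, the ball having them as a diameter contains neither $o$ nor another neighbor.

Call a set of four neighbors \emph{special} if the following two properties hold. Their directions are within $3\rho$ of each other and at distance more than $3\rho$ from all the other directions. Two of them have disjoint facets and span a diametral ball of radius $O(\eps)$ which contains neither $o$ nor another neighbor. By (R1), the four new points are special.

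\emph{Step 3: counting.} Given the new $n$-tuple, the direction $u_i$ is known up to $O(\eps)$, and then $h_i$ is known up to $\delta\eps^2$. The replaced point is thus confined to a volume $O(\eps^4)$. We take for $i$ the last label. With $\P_{n-3}$-probability at least $\frac13$, it is regular and $\Phi\le2$. By Fubini's theorem and \eqref{known}, the last four labels are special with $\P_n$-probability at least
\[
c\,\frac{\eps^{16}}{\eps^4}\cdot\frac{n^n}{n!\,p_n}\cdot\frac{(n-3)!\,p_{n-3}}{n^{n-3}}\ \ge\ cn^{-6}\,\frac{p_{n-3}}{p_n}\ \ge\ cn^{-3}.
\]
The mean number of special sets is therefore at least $cn$, and distinct special sets are disjoint. The diametral ball of a special pair contains an outer point with probability $O(n\eps^3)=o(1)$. When it does not, the two nuclei are adjacent.
\end{proof}

It remains to add up the adjacencies. Each neighbor is adjacent to $o$. The polytope $C$ is almost surely simple, so it has $3n-6$ edges, and each of them corresponds to two adjacent neighbors. With Lemmas \ref{out} and \ref{hidden}, we obtain
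\[
\E_n[\Sigma]\ge n+2(3n-6)+2cn+n-o(n)=(8+2c)n-o(n).
\]
This proves Theorem \ref{main} (ii).\qed

\end{document}
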